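\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}_{\mathrm v}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\te}{t^{\mathrm e}}
\newcommand{\Var}{\mathrm{Var}}

\title[Cutoff on abelian covers]{Cutoff for random walks on lamplighter groups and other abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian cover of a finite Markov chain is obtained by labeling its
transitions with elements of a finite abelian group and recording the
running sum of the labels. Lamplighter walks have this form for every
choice of generators. We prove that the total variation mixing window of
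any abelian cover is at most of order $\sqrt{\T(\Trel+\te)}$, where $\T$ and
$\Trel$ are its mixing and relaxation times and $\te$ is the longest
expected wait for an edge of the base. The base chain is arbitrary and need
not be reversible. Thus the product condition $\Trel=o(\T)$ implies cutoff
whenever $\te=o(\T)$, and the last hypothesis cannot be weakened to
$\te=O(\T)$. It follows that the product condition is necessary and
sufficient for cutoff on homology covers of bridgeless graphs of bounded
degree, and on lamplighter groups under every bounded change of generators.
For $d\ge2$, all such generating sets of $\Z_2\wr\Z_n^d$ give cutoff. The
main tool is a dimension-free Harnack inequality for the edge counts of a
finite Markov chain.
\end{abstract}

\maketitle

\section{Introduction}

A state of the lamplighter chain over a finite graph $G$ with vertex set $V$
is a pair $(f,x)$, where $f\in\Z_2^V$ records the lit lamps and $x\in V$ is
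the position of a walker. In the standard version the walker takes a lazy
simple random walk step and randomizes the lamps at both ends of that step.
Peres and Revelle \cite{PR} showed for transitive $G$ that the relaxation
time and the mixing time of this chain have the orders of the maximal
hitting time and the cover time of $G$. They proved cutoff over $\Z_n^2$, and
asked how far their results depend on the choice of generators.

Cutoff for the standard chain is also known over complete graphs \cite{HJ},
over graphs satisfying a uniform local transience condition \cite{MP}, over
thin tori \cite{DDMP}, and over transient fractal graphs \cite{DKN}. These
proofs locate the mixing time by describing the last sites to be visited.
They use the fact that a visited lamp is exactly uniform, which fails for
general generators.

In this paper we show that cutoff follows from a simpler feature of the
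model. Lamp moves commute, so the state is determined by how many times each
transition of the walker has been used. We prove three things:
\begin{itemize}
\item a bound on the mixing window for every chain built in this way from an
abelian group;
\item the equivalence of cutoff with the product condition for a large class
of such chains;
\item cutoff for lamplighter groups over tori, and over many other groups,
after any bounded change of generators.
\end{itemize}

\medskip\noindent{\bf Definitions.}
The \emph{base} is a finite, strongly connected directed graph $(V,E)$, with
loops and parallel edges allowed. An edge $e$ runs from $e^-$ to $e^+$ and
has a probability $q(e)>0$. The probabilities of the edges leaving each
vertex sum to one. Write $e_1,e_2,\dots$ for the edges used by the resulting
walk, $Y_t$ for its position, $\F_t$ for its filtration, and $\nu$ for its
stationary distribution. The vector of \emph{edge counts} $N_t\in\Z^E$ is
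given by $N_t(e)=\#\{s\le t:e_s=e\}$.

Given a finite abelian group $A$ and labels $\ell:E\to A$, the \emph{abelian
cover} is the Markov chain on $A\times V$ given by
\[
X_t=\bigl(a_0+\ell(e_1)+\dots+\ell(e_t),\,Y_t\bigr).
\]
We assume that it is irreducible. Denote its transition matrix by $P$. Its
stationary distribution $\pi$ is the product of the uniform measure and
$\nu$. Let $\lambda$ be the norm of $P$ on the mean zero functions in
$L^2(\pi)$. We assume $\lambda<1$, as is automatic for lazy chains, and set
$\Trel=1/(1-\lambda)$. For reversible chains this is the usual relaxation
time. Put
\[
d_z(t)=\|P^t(z,\cdot)-\pi\|_{TV},\qquad
\T(\epsilon)=\min\{t:\max_z d_z(t)\le\epsilon\},\qquad \T=\T(1/(2e)).
\]
A sequence of chains has \emph{cutoff} if $\T(\epsilon)/\T(1-\epsilon)\to1$
for all $\epsilon\in(0,1/2)$. It satisfies the \emph{product condition} if
$\Trel=o(\T)$. We will use two standard inequalities
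\cite[Chapters 4 and 12]{LPW}, the second of which requires reversibility:
\begin{equation}\label{standard}
\T(\epsilon)\le\lceil\log(1/\epsilon)\rceil\,\T,\qquad
\T(\epsilon)\ge(\Trel-1)\log\frac1{2\epsilon}.
\end{equation}

Let $T_y$ be the hitting time of $y$ by the base walk. The \emph{maximal
hitting time} and the \emph{maximal edge hitting time} of the base are
\[
t^*=\max_{x,y}\E_xT_y,\qquad
\te=\max_{x,e}\E_x\min\{s\ge1:e_s=e\}.
\]
To traverse $e$, the walk can hit $e^-$ and then make excursions from $e^-$
until one begins with $e$. By Wald's identity and the bound
$1/\nu(y)\le1+t^*$,
\begin{equation}\label{edgebound}
t^*\le\te\le t^*+\max_e\frac1{\nu(e^-)q(e)}\le t^*+\frac{1+t^*}{\min_e q(e)}.
\end{equation}
So $\te$ and $t^*$ have the same order for simple random walk with bounded
degrees.

\begin{theorem}\label{windowthm}
For every $\epsilon\in(0,1/2)$ there is a constant $C_\epsilon$ such that
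every abelian cover satisfies
\begin{equation}\label{window}
\T(\epsilon)-\T(1-\epsilon)\le C_\epsilon\sqrt{\T(\epsilon)\,(\Trel+\te)} .
\end{equation}
The same bound holds for the mixing times from any single initial state. In
particular, a sequence of abelian covers with $\Trel+\te=o(\T)$ has cutoff.
\end{theorem}

Peres proposed the product condition as a criterion for cutoff. It is not
sufficient in general \cite[Chapter 18]{LPW}. The closest results to Theorem
\ref{windowthm} that we know come from the varentropy method of Salez
\cite{Sal} and Pedrotti and Salez \cite{PS}, which applies to chains with
non-negative curvature. Refining that method, Blachar, Hermon and Salez
\cite{BHS} treat random walks on abelian groups, which are the covers of a
one-vertex base. In that case their bound is stronger than \eqref{window},
and shows that the product condition suffices when $\te=O(\T)$. Hermon, Huang
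and Salez \cite{HHS} treat nilpotent groups, under a degree condition, by
reduction to the abelianization.

Theorem \ref{windowthm} allows an arbitrary base and makes no curvature
assumption. We show in Section \ref{examples} that, already for a base with
two vertices, the product condition together with $\te=O(\T)$ does not imply
cutoff.

For many covers the hypothesis on $\te$ is automatic. Call a cover
\emph{active at} $x\in V$ if there are a nontrivial character $\chi$ of $A$
and a function $\gamma$ from $V$ to the unit circle such that
\begin{equation}\label{active}
\chi(\ell(e))=\gamma(e^-)/\gamma(e^+)\qquad
\text{for every edge $e$ not incident to $x$.}
\end{equation}
Informally, some part of the group coordinate can be randomized only by
visiting $x$.

\begin{theorem}\label{iffthm}
Consider a sequence of reversible abelian covers with $|V|\to\infty$. Suppose
that each is active at every vertex, and that $q(e)\ge q_0$ for a fixed
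$q_0>0$. Then
\[
\T(\epsilon)-\T(1-\epsilon)\le C(\epsilon,q_0)\sqrt{\T\,\Trel},
\]
and the sequence has cutoff if and only if it satisfies the product
condition.
\end{theorem}

We turn to the dependence on generators. Let $G$ be a finite group with a
symmetric generating set $\Sigma$, and write $t^*(G)$ and $\Trel(G)$ for the
parameters of lazy simple random walk on this Cayley graph. The group
$\Z_2\wr G$ is generated by the set $S^0$ consisting of the switch at the
current position and the moves in $\Sigma$. A symmetric generating set $S$
is \emph{$r$-equivalent} to $S^0$ if each element of either set is a product
of at most $r$ elements of the other.

\begin{theorem}\label{genthm}
Fix $\Delta$ and $r$. Let $G_n$ be finite groups with $|G_n|\to\infty$ and
$|\Sigma_n|\le\Delta$, and let $S_n$ be $r$-equivalent to $S_n^0$. Lazy
simple random walk on $(\Z_2\wr G_n,S_n)$ has cutoff if and only if it
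satisfies the product condition. Its relaxation time is of order $t^*(G_n)$,
and for large $n$,
\begin{equation}\label{genlower}
\T\ge c(\Delta,r)\,t^*(G_n)\log\Bigl(1+\frac{t^*(G_n)}{\Trel(G_n)}\Bigr).
\end{equation}
Consequently, if $\Trel(G_n)=o(t^*(G_n))$, then there is cutoff for every
choice of the sets $S_n$.
\end{theorem}

The last condition holds for expanders, and for $\Z_n^d$ with $d\ge2$. On
these tori $\Trel$ is of order $n^2$, while $t^*$ is of order $n^2\log n$ for
$d=2$ and $n^d$ for $d\ge3$.

All three theorems rest on the following inequality, in which no group
appears.

\begin{theorem}\label{harnackthm}
For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ with the
following property. Consider any base chain and any starting vertex. Let
$F\in[0,1]$ be a function of $N_t$ with $\E F>0$, and put
$D_0=1+\log(1/\E F)$. If $w$ is an integer with
$C_\epsilon\sqrt{D_0\,t\,\te}\le w\le t$, then
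\begin{equation}\label{harnack}
\P\Bigl(\E[F\mid\F_{t-w}]\ge\exp(-C_\epsilon D_0\,t/w)\Bigr)\ge1-\epsilon .
\end{equation}
\end{theorem}

Thus any reasonably likely event about the edge counts remains within reach,
from most histories, until shortly before time $t$. The constants do not
depend on the number of edges. In this respect \eqref{harnack} resembles
Wang's Harnack inequality \cite{Wang} and reverse hypercontractivity
\cite{Bor,MOS}, although we use neither.

The scales in Theorem \ref{harnackthm} can be seen on a base with one vertex
and two equally likely loops. Let $F$ be the indicator that the first loop
is used at least as often as the second. With probability bounded below, the
first loop trails by about $\sqrt t$ at time $t-w$. The chance of catching up
is then $\exp(-\Theta(t/w))$ if $\sqrt t\ll w\le t/2$, and zero if
$w\ll\sqrt t$.

For a general base, fix the present vertex $x$ and suppose that $u$ steps
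remain. The future consists of loops at $x$, and reordering them does not
change the edge counts. This is the symmetry behind the theorem of Diaconis
and Freedman \cite{DF}. Conditioning on an event of probability $M$ costs
relative entropy $\log(1/M)$, and exchangeable loops share this cost equally,
as in \cite{Csi}. So the next $b\gg\te$ steps bear only a fraction about
$b/u$ of it. We will deduce that $u\log(1/M)$ is almost a supermartingale,
which gives \eqref{harnack}. The use of a martingale whose increments are
controlled by hitting times goes back to Aldous's theorem on the
concentration of cover times \cite{Ald}.

\section{More examples}\label{examples}

{\bf Example (The standard lamplighter chain).}
Take $A=\Z_2^V$. Replace each transition $x\to y$ of the lazy walk on $G$ by
four equally likely parallel edges, labeled
$0,\delta_x,\delta_y,\delta_x+\delta_y$. The character
$f\mapsto(-1)^{f(x)}$, with $\gamma=1$, shows that the cover is active at
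$x$. For any graphs $G_n$ with $|G_n|\to\infty$, the relaxation time is of
order $t^*(G_n)$, and the mixing time is of the order of the expected cover
time $\E\mathcal C_n$ from the worst vertex
\cite[Theorems 19.1 and 19.2]{LPW}. So for bounded degrees, Theorem
\ref{iffthm} gives cutoff exactly when $t^*(G_n)=o(\E\mathcal C_n)$. Theorem
\ref{windowthm} applies equally to directed bases and to arbitrary rules for
updating abelian lamps.

\medskip
{\bf Example (Homology covers).}
Let $G$ be a connected graph without bridges, and let $A=H_1(G;\Z_m)$ with
$m\ge2$. Fix a rooted spanning tree, and let $p_y$ be the tree path from the
root to $y$. Label each oriented edge by the cycle
$\ell(e)=p_{e^-}+e-p_{e^+}$, and label the holding steps by $0$. This is lazy
simple random walk on the mod $m$ homology cover of $G$.

Choose an edge $e_0$ at $x$, write $c(e_0)$ for its coefficient in a chain
$c$, and put $\omega=\exp(2\pi i/m)$. Then $\chi(c)=\omega^{c(e_0)}$ and
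$\gamma(y)=\omega^{p_y(e_0)}$ satisfy \eqref{active}. The character is
nontrivial because $e_0$ lies on a cycle. Hence the product condition
characterizes cutoff on these covers for all growing bridgeless graphs of
bounded degree, with $m$ allowed to vary.

\medskip
{\bf Example (Groups with a large abelian subgroup).}
Suppose that a finite group has an abelian subgroup $A$ of index $m$, not
necessarily normal. Lazy simple random walk with $\Delta$ symmetric
generators is an abelian cover of the walk on the $m$ cosets. The commute
time identity and \eqref{edgebound} give $\te\le C\Delta m^2$. So there is
cutoff whenever $\Trel+\Delta m^2=o(\T)$.

\medskip
{\bf Example (A cover without cutoff).}
The following is a variant of Pak's example \cite[Chapter 18]{LPW}. Let
$V=\{0,1\}$ and $A=\Z_2^m$. To \emph{refresh} is to randomize a uniformly
chosen coordinate of $A$. At $0$ the walk refreshes with probability $1/m$
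and moves to $1$ with probability $1/(m^2\log m)$. At $1$ it refreshes with
probability $1/2$ and moves to $0$ with probability $1/m^2$. Otherwise it
holds. Moves carry the label $0$. For large $m$ the chain is lazy and
reversible.

Each nontrivial character of $A$ gives a nonnegative $2\times2$ block of $P$
with row sums at most $1-m^{-2}$. The base also has spectral gap at least
$m^{-2}$. Hence $\Trel\le m^2$, and \eqref{edgebound} gives
$\te=O(m^2\log m)$.

Let $t\sim s\,m^2\log m$ with $s>0$ fixed. From any state, with probability
at least $1-e^{-s}-o(1)$ the walk visits $1$, refreshes every coordinate
there, and is at $0$ at time $t$. Since $\nu(0)\to1$, this gives
$\max_zd_z(t)\le e^{-s}+o(1)$. On the other hand, with probability
$e^{-s}+o(1)$ a walk started at $0$ never leaves, and then makes about
$sm\log m$ refreshes. For $s<1/2$ that many refreshes leave the hypercube at
distance $1-o(1)$ from uniform \cite[Chapter 18]{LPW}. Therefore
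$\max_zd_z(t)\to e^{-s}$ for $0<s<1/2$.

So the product condition holds and $\te=O(\T)$, but there is no cutoff. The
base mixes in time $O(m^2)$, so $\te$ cannot be replaced in Theorem
\ref{windowthm} by the mixing time of the base either.

\section{The Harnack inequality}

In this section we prove Theorem \ref{harnackthm}. Put
$h=\lceil2\te\rceil\le3\te$. From any vertex, a prescribed edge or vertex is
reached within $h$ steps with probability at least $1/2$.

\begin{lemma}\label{waitlemma}
Let $W_1,\dots,W_k$ be waiting times for prescribed edges or vertices. Suppose
that each wait begins at a stopping time no earlier than the end of the
previous one. Then $\P(W_1+\dots+W_k>8kh)\le e^{-2k}$.
\end{lemma}

\begin{proof}
Given the past, $\lceil W_i/h\rceil$ is dominated by a geometric variable of
mean $2$. The probability is thus at most $\P(\mathrm{Bin}(8k,1/2)<k)$, which
is at most $e^{-9k/4}$ by Hoeffding's inequality.
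\end{proof}

In the next three lemmas the walk starts at a vertex $x$, and $F\in[0,1]$ is
a function of $N_u$ with $M=\E F>0$. We write
\[
M_s=\E[F\mid\F_s],\qquad D_s=1+\log(1/M_s),\qquad D=D_0 .
\]
By the strong Markov property, each lemma can also be applied at a stopping
time $\sigma$, with starting vertex $Y_\sigma$, horizon $u-\sigma$, and
function $F(N_\sigma+\cdot)$.

The first lemma says that a single step cannot reduce $M$ by much.

\begin{lemma}\label{steplemma}
Let $\kappa\in(0,1)$, and let $k\ge1$ be an integer with $16kh\le u$. For
every edge $e$ leaving $x$,
\[
\E[F\mid e_1=e]\ge(1-\kappa)\bigl(M-2e^{-k\kappa^2/2}\bigr).
\]
\end{lemma}

\begin{proof}
Cut the walk into its i.i.d.\ excursions from $x$. Let $J$ be the number
completed by time $u$, and let $S_j$ be the number among the first $j$ that
begin with $e$. Permuting the first $j$ excursions preserves the law of the
walk and the event $\{J=j\}$. On that event it also preserves $N_u$. Hence
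\begin{equation}\label{exch}
\E[F;\,e_1=e]\ge\E\bigl[F\,S_J/J;\,J\ge1\bigr].
\end{equation}
Waiting alternately for $e$ and for $x$, Lemma \ref{waitlemma} gives
$\P(S_J<k)\le e^{-4k}$.

Write $q=q(e)$. The process $L_j=(1-\kappa)^{S_j}(1-\kappa q)^{-j}$ is a
positive martingale of mean one. If $k\le S_j<(1-\kappa)qj$, then
\[
\log L_j\ge S_j\log(1-\kappa)+\kappa qj
\ge S_j\Bigl(\log(1-\kappa)+\frac{\kappa}{1-\kappa}\Bigr)
\ge\frac{k\kappa^2}{2}.
\]
By Doob's inequality, the probability that this happens for some $j$ is at
most $e^{-k\kappa^2/2}$. So outside an event of probability at most
$2e^{-k\kappa^2/2}$, we have $J\ge1$ and $S_J/J\ge(1-\kappa)q$. Substitute
this in \eqref{exch} and divide by $q$.
\end{proof}

The second lemma bounds the share of the relative entropy carried by the
first $b$ steps. Let $\Q$ be the probability measure with density $F/M$ with
respect to $\P$.

\begin{lemma}\label{sharelemma}
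Let $b,m$ be positive integers with $m(b+8h)\le u$ and $m\ge D$. Let $R$ be a
function of the first $b$ steps with $0<R\le1/M$ and $\E R=1$. Then
$\E_\Q\log R\le D/m$.
\end{lemma}

\begin{proof}
Cut the walk into i.i.d.\ loops, each of which runs for $b$ steps and then
continues until it is at $x$. Let $R_i$ be the function $R$ evaluated on the
first $b$ steps of loop $i$. Let $B$ be the event that the first $m$ loops
are complete by time $u$. By Lemma \ref{waitlemma},
$\P(B^c)\le e^{-2m}$. Since $M\ge e^{1-m}$, we get
$\Q(B^c)\le e^{-m-1}\le1/2$. Thus $\Q'=\Q(\,\cdot\mid B)$ has density at most
$2/M$ with respect to $\P$.

The function $F\1_B$ is invariant under permutations of the first $m$ loops,
so these loops are exchangeable under $\Q'$. By Jensen's inequality,
\[
m\,\E_{\Q'}\log R=\E_{\Q'}\log\prod_{i=1}^mR_i
\le\log\Bigl(\frac2M\,\E\prod_{i=1}^mR_i\Bigr)=\log\frac2M .
\]
On $B^c$ we use $\log R\le\log(1/M)\le m-1$. This gives
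\[
\E_\Q\log R\le\frac{\log(2/M)}m+(m-1)e^{-m-1}\le\frac Dm,
\]
because $m(m-1)e^{-m-1}\le6e^{-4}<1-\log2$ for all integers $m\ge1$.
\end{proof}

We now combine the two estimates. The leading coefficient in
\eqref{stage} is exactly one, which is what produces the exponent $t/w$ in
\eqref{harnack}.

\begin{lemma}\label{stagelemma}
Suppose that $0<\kappa\le1/100$ and $D\le\kappa^4u/h$. Then there is a
stopping time $\rho$ with $1\le\rho\le u/2$ and $M_\rho>0$ such that
\begin{equation}\label{stage}
\E\bigl[(u-\rho)D_\rho\bigr]\le uD+30\,\kappa D\,\E\rho .
\end{equation}
\end{lemma}

\begin{proof}
Set $b=\lceil h/\kappa\rceil$ and $m=\lfloor u/(b+8h)\rfloor$. Then
$u/b\ge D/(2\kappa^3)$, so $b\le2\kappa^3u\le u/2$. Since
$b+8h\le(1+8\kappa)b$, we also have
\begin{equation}\label{mbound}
m\ge(1-9\kappa)\frac ub\ge\frac{2D}{5\kappa^3}\ge D .
\end{equation}
Define
\[
\rho=b\wedge\min\{s\ge1:M_s<(1-\kappa)M\},\qquad R=M_\rho/M .
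\]

We first bound the overshoot. Take
$k=\lfloor u/(32h)\rfloor\ge u/(64h)$. Then
\[
k\kappa^2/2\ge D/(128\kappa^2)\ge D+\log(2/\kappa),
\]
so $2e^{-k\kappa^2/2}\le\kappa M$. At any time $s<\rho$ at least $u/2$ steps
remain, and Lemma \ref{steplemma} gives
\[
M_{s+1}\ge(1-\kappa)(M_s-\kappa M)\ge(1-3\kappa)M .
\]
Hence $R\ge1-3\kappa$. In particular $M_\rho>0$ and $D_\rho\le2D$.

By optional stopping, $\E R=1$ and $\E_\Q\log R=\E[R\log R]$. Put
$\psi(y)=y\log y-y+1\ge0$. Lemma \ref{sharelemma} now says that
\begin{equation}\label{psibound}
\E\psi(R)\le D/m .
\end{equation}
We draw two conclusions from this.

First, $y-1-\log y\le\psi(y)/(1-3\kappa)$ for $y\ge1-3\kappa$. Indeed, both
sides vanish to first order at $y=1$, and their second derivatives are
$1/y^2$ and $1/((1-3\kappa)y)$. Together with \eqref{mbound} and
\eqref{psibound}, this yields
\[
\E D_\rho-D=\E[R-1-\log R]\le\frac{D}{(1-3\kappa)m}
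\le(1+14\kappa)\frac{Db}u .
\]
Second, on $\{\rho<b\}$ we have $R<1-\kappa$ and so
$\psi(R)\ge\kappa^2/2$. Therefore
\[
\P(\rho<b)\le\frac{2D}{m\kappa^2}\le5\kappa,
\qquad\text{and}\qquad \E\rho\ge0.95\,b .
\]
Combining the two conclusions,
\begin{align*}
\E[(u-\rho)D_\rho]&\le(u-b)\,\E D_\rho+2bD\,\P(\rho<b)\\
&\le(u-b)D+(1+14\kappa)bD+10\kappa bD=uD+24\kappa bD,
\end{align*}
which implies \eqref{stage}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnackthm}]
Define $M_s$ and $D_s$ as above, with horizon $t$. Put
\[
\Lambda=4D_0/\epsilon,\qquad \kappa(v)=(\Lambda\,t\,h/v^2)^{1/4}.
\]
If $C_\epsilon$ is large enough, the lower bound on $w$ ensures that
$\kappa(w/2)\le\epsilon/240$.

We construct stopping times $0=\sigma_0<\sigma_1<\cdots$, and write
$u_i=t-\sigma_i$ and $U_i=u_iD_{\sigma_i}$. The construction ends at the
first index $I$ for which $u_I\le w$ or $U_I>\Lambda t$. For $i<I$ we have
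\[
D_{\sigma_i}\le\Lambda t/u_i=\kappa(u_i)^4u_i/h,\qquad
\kappa(u_i)\le1/100 .
\]
So Lemma \ref{stagelemma} applies at time $\sigma_i$ and provides a stopping
time $\rho$. We set $\sigma_{i+1}=\sigma_i+\rho$. Then $I\le t$, and
$u_I\ge w/2$ because $\rho\le u_i/2$.

The function $\kappa(v)/v$ is decreasing. On $\{i<I\}$, inequality
\eqref{stage} therefore gives
\[
\E[U_{i+1}-U_i\mid\F_{\sigma_i}]\le30\Lambda t\;
\E\Bigl[\int_{u_{i+1}}^{u_i}\frac{\kappa(v)}v\,dv\Bigm|\F_{\sigma_i}\Bigr].
\]
Sum over $i$ and use
$\int_{w/2}^\infty\kappa(v)\,dv/v=2\kappa(w/2)$ to get
\[
\E U_I\le tD_0+60\Lambda t\,\kappa(w/2)\le\epsilon\Lambda t/2 .
\]
By Markov's inequality, the event $B=\{U_I\le\Lambda t\}$ has probability at
least $1-\epsilon/2$.

On $B$ we have $\sigma_I\ge t-w$ and $D_{\sigma_I}\le2\Lambda t/w$, so that
$M_{\sigma_I}\ge2e^{-2\Lambda t/w}$. As $B\in\F_{\sigma_I}$, it follows that
\[
M_{t-w}\ge\E[F\1_B\mid\F_{t-w}]=\E[M_{\sigma_I}\1_B\mid\F_{t-w}]
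\ge2e^{-2\Lambda t/w}\,\P(B\mid\F_{t-w}).
\]
Finally, $\P(B\mid\F_{t-w})\ge1/2$ with probability at least $1-\epsilon$.
This proves \eqref{harnack}.
\end{proof}

\section{The mixing window}

Suppose that the cover is not yet mixed at some time. The spectral gap then
shows that, a little earlier, it gives noticeable mass to a very small set.
This first step is familiar from \cite{Sal}. Theorem \ref{harnackthm} then
shows that, a little earlier still, it gives almost all of its mass to a
small set.

\begin{proof}[Proof of Theorem \ref{windowthm}]
Fix an initial state $z$. Let $T=\min\{t:d_z(t)\le\epsilon\}$ and
$\theta=\Trel+\te$. We will show that $d_z$ exceeds $1-\epsilon$ at all times
before $T-C_\epsilon\sqrt{T\theta}$. This is trivial if $T\le\theta$, so
assume $T>\theta$.

Since $A$ is abelian, $X_t$ is a function of $z$ and $N_t$. Thus Theorem
\ref{harnackthm} applies to $F=\1\{X_t\in B\}$ for any $B\subset A\times V$.
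It provides $K=K(\epsilon)$ such that, whenever
$\P_z(X_t\in B)\ge\epsilon/2$ and $K\sqrt{t\,\te}\le w\le t$,
\begin{equation}\label{applied}
\P_z\bigl(P^w(X_{t-w},B)\ge e^{-Kt/w}\bigr)\ge1-\epsilon/2 .
\end{equation}
Choose
\[
w=\bigl\lceil K\sqrt{T\theta}\,\bigr\rceil,\qquad
J=\frac{KT}w+\log\frac4\epsilon,\qquad
s=\Bigl\lceil\Trel\Bigl(\frac J2+\log\frac1\epsilon\Bigr)\Bigr\rceil,
\]
and let $t=T-1-s$. Since $\Trel\le\theta<T$, we have
$w+s+1\le C_\epsilon\sqrt{T\theta}$. If $t<w$ there is nothing to prove, so
assume $t\ge w$.

Let $B=\{y:P^t(z,y)>e^J\pi(y)\}$, so that $\pi(B)\le e^{-J}$. The restriction
of $P^t(z,\cdot)$ to $B^c$ has a density of $L^2(\pi)$ norm at most
$e^{J/2}$. Running $s$ more steps contracts its mean zero part by
$\lambda^s\le e^{-s/\Trel}$. Hence
\[
\epsilon<d_z(t+s)\le P^t(z,B)+\tfrac12e^{J/2-s/\Trel}
\le P^t(z,B)+\epsilon/2 .
\]
So \eqref{applied} holds for this $B$. Put
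$B'=\{y:P^w(y,B)\ge e^{-Kt/w}\}$. By stationarity and Markov's inequality,
$\pi(B')\le e^{Kt/w}\pi(B)\le\epsilon/4$. Therefore
\[
d_z(t-w)\ge P^{t-w}(z,B')-\pi(B')\ge1-3\epsilon/4>1-\epsilon .
\]
As $d_z$ is nonincreasing, this proves the bound from the state $z$. Choosing
$z$ to maximize $T$ gives \eqref{window}. The statement about cutoff follows
from the first inequality in \eqref{standard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iffthm}]
We first show that $t^*\le2\Trel$, adapting the test function used for
lamplighters in \cite[Chapter 19]{LPW}. Fix $x$, take $\chi$ and $\gamma$ as
in \eqref{active}, and set
\[
g(y)=\E_yT_x,\qquad \varphi(a,y)=\chi(a)\gamma(y)g(y).
\]
The function $\varphi$ has mean zero because $\chi$ is nontrivial. Along any
lift of an edge $e$, its increment has modulus $|g(e^+)-g(e^-)|$. This
follows from \eqref{active} when $e$ is not incident to $x$, and from
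$g(x)=0$ when it is.

So the Dirichlet form of $\varphi$ equals that of $g$ in the base. The latter
is $\E_\nu T_x$, since $g$ vanishes at $x$ and solves the hitting time
equation elsewhere. Also
$\|\varphi\|_2^2=\sum_y\nu(y)g(y)^2\ge(\E_\nu T_x)^2$. The variational formula
for the spectral gap gives $\Trel\ge\E_\nu T_x$. Since
$t^*\le2\max_x\E_\nu T_x$ \cite[Lemma 10.2]{LPW}, the claim follows.

By \eqref{edgebound}, we now have $\te\le C(q_0)\Trel$. Theorem
\ref{windowthm} and \eqref{standard} give the window bound, and show that the
product condition implies cutoff.

Conversely, cutoff and the second inequality in \eqref{standard}, with
$\epsilon$ arbitrarily small, imply $\Trel-1=o(\T)$. Since
$2\Trel\ge t^*\ge|V|-1\to\infty$, this is the product condition.
\end{proof}

\section{Proof of Theorem \ref{genthm}}

We drop the index $n$ and write $N=|G|$. Constants depend only on $\Delta$
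and $r$.

The walk $X_t=(f_t,Y_t)$ is a cover of its projection $Y$ to $G$, with
$A=\Z_2^G$. There is one base edge for each position and each element of $S$,
together with a holding loop at each position. The size of $S$ is bounded,
so the edge probabilities are bounded below. A step from $y$ can change only
lamps within distance $r$ of $y$. Let $L$ be the size of this ball.

Let $0=\gamma_1<\gamma_2\le\dots\le\gamma_N\le1$ be the eigenvalues of
$I-p$, where $p$ is the transition matrix of $Y$. Put
\[
\beta=1/\gamma_2,\qquad H=\sum_{i\ge2}1/\gamma_i .
\]
By transitivity and the eigentime identity \cite[Chapter 3]{AF},
$H=\E_\nu T_x$ for every $x$. So the maximal hitting time of $Y$ lies between
$H$ and $2H$.

Random walks on a group with boundedly equivalent generating sets have
comparable Dirichlet forms, and hence comparable eigenvalues \cite{DSC}.
Applied on $G$, this shows that $\beta\asymp\Trel(G)$ and $H\asymp t^*(G)$.
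Applied on $\Z_2\wr G$, it shows that $\Trel$ is comparable to the relaxation
time of the standard chain, which is of order $t^*(G)$
\cite[Theorem 1.2]{PR}. By \eqref{edgebound},
\[
\te\asymp\Trel\asymp H .
\]
The equivalence of cutoff with the product condition follows exactly as in
the proof of Theorem \ref{iffthm}.

It remains to prove \eqref{genlower}. When $H/\beta$ is bounded, it follows
from $\T\ge\Trel-1$. We therefore assume that $H/\beta$ is larger than a
suitable constant. We will distinguish $X_t$ from $\pi$ using the average
lamp sign
\[
Z(f,y)=\frac1N\sum_{x\in G}(-1)^{f(x)} .
\]

\begin{lemma}\label{rangelemma}
Let $R_s$ be the number of sites visited by $Y$ up to time $s$. For
$s\ge\beta$,
\[
\E R_s/N=\P_\nu(T_x\le s)\le5s/H,\qquad \E R_s^2\le2(\E R_s)^2 .
\]
\end{lemma}

\begin{proof}
The equality holds by transitivity. The spectral decomposition gives
\[
N\sum_{j=0}^sp^j(x,x)\ge\sum_{i\ge2}\frac{1-(1-\gamma_i)^{s+1}}{\gamma_i}
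\ge(1-e^{-1})H .
\]
Counting visits to $x$ up to time $2s$ gives
\[
\P_\nu(T_x\le s)\sum_{j=0}^sp^j(x,x)\le(2s+1)/N,
\]
and the first bound follows. For the second, write
$R_s^2\le2\sum_{x,y}\1\{T_x\le T_y\le s\}$ and apply the strong Markov
property at $T_x$.
\end{proof}

\medskip\noindent{\bf The mean.}
Start $X$ at the identity, and let $\varphi(f,y)=(-1)^{f(x)}$ for a fixed
$x$. By translation invariance,
$\E Z(X_t)=\langle\varphi,P^t\varphi\rangle_\pi$. Take
$s=\lfloor H/(20L)\rfloor\ge\beta$. By Lemma \ref{rangelemma}, a stationary
walk changes the lamp at $x$ within $s$ steps with probability at most $1/4$.
Thus $\langle\varphi,P^s\varphi\rangle_\pi\ge1/2$. The spectral measure of
$\varphi$ is a probability measure on $[0,1]$, so Jensen's inequality gives
\begin{equation}\label{mean}
\E Z(X_{ks})\ge2^{-k}\qquad(k\ge1).
\end{equation}

\medskip\noindent{\bf The variance.}
Let $b=\lceil\beta\log(4H/\beta)\rceil$, so that $\beta\le b\le H$. For all
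$y,y'\in G$, transitivity and the usual $L^2$ bound give
\[
\|p^b(y,\cdot)-p^b(y',\cdot)\|_{TV}^2\le\sum_{i\ge2}e^{-2b\gamma_i}
\le H\max_{\gamma\ge1/\beta}\gamma e^{-2b\gamma}
=\frac H\beta\,e^{-2b/\beta}\le\frac14 .
\]
Couple two copies of $X$ in blocks of $b$ steps. While their positions
differ, arrange that the positions agree at the end of the next block with
probability at least $1/2$. From then on use the same generators in both
copies.

The expected number of blocks before the positions agree is at most $2$. In
each such block the two copies change at most $2L\,\E R_b$ lamps on average.
So for every $j$,
\[
\bigl|P^jZ(f,y)-P^jZ(f',y')\bigr|\le\frac2N\bigl(|f-f'|+4L\,\E R_b\bigr),
\]
where $|f-f'|$ is the Hamming distance.

Now reveal the walk up to time $ks$ one block at a time. In a block the lamp
configuration moves a Hamming distance of at most $L$ times the number of
sites visited. By the last display and Lemma \ref{rangelemma}, each increment
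of the Doob martingale of $Z(X_{ks})$ has variance at most $C(b/H)^2$. There
are $\lceil ks/b\rceil\le2kH/b$ increments, and so
\begin{equation}\label{variance}
\Var\,Z(X_{ks})\le Ck\,b/H .
\end{equation}

\medskip\noindent{\bf Conclusion.}
Under $\pi$, the statistic $Z$ has mean zero and variance
$1/N\le\beta/H\le b/H$. Apply Chebyshev's inequality to the event
$\{Z\ge2^{-k-1}\}$ under both laws. By \eqref{mean} and \eqref{variance}, the
total variation distance at time $ks$ is at least
\[
1-Ck\,4^k\,b/H .
\]
Since $b/H\le C\sqrt{\beta/H}$, this exceeds $1/2$ for
$k=\lfloor\frac14\log(H/\beta)\rfloor$ once $H/\beta$ is large. Hence
$\T\ge cH\log(H/\beta)$, which is \eqref{genlower}. If $\Trel(G)=o(t^*(G))$,
then $\T/\Trel\to\infty$, and there is cutoff. \qed

\section{Comments and questions}

Our results show that the transition to equilibrium is sharp, but they do
not say when it occurs. They also need every edge of the base to be used
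many times before mixing. These limitations suggest several questions.

\begin{enumerate}
\item
Is the mixing time in Theorem \ref{genthm} always of the order of the cover
time of $G_n$? The lower bound \eqref{genlower} has this order on $\Z_n^d$ for
$d\ge3$, but is smaller on $\Z_n^2$. A positive answer would show that the
occurrence of cutoff is independent of the generators for all bases, and not
only when $\Trel(G_n)=o(t^*(G_n))$.

\item
For $\Z_2\wr\Z_n^d$ with $d\ge3$, the standard chain has cutoff at half the
cover time \cite{MP}. Where is the cutoff for other generators? A natural
guess is $\frac12\Trel\log(n^d)$.

\item
The example without cutoff in Section \ref{examples} has a rarely visited
vertex that behaves differently from the rest. For a Cayley graph of bounded
degree with an abelian normal subgroup $A$, can $\te$ be replaced by the
mixing time of the quotient by $A$? This would show that the product
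condition characterizes cutoff on all metabelian groups with a bounded
number of generators.

\item
Lemmas \ref{steplemma} and \ref{sharelemma} use the fact that loops at a
vertex can be reordered without changing the final state. Is there a
substitute for covers whose deck group is nilpotent?
\end{enumerate}

\end{document}
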